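\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\newcommand{\acleq}{\operatorname{acl}^{\mathrm{eq}}}
\newcommand{\dcleq}{\operatorname{dcl}^{\mathrm{eq}}}
\newcommand{\Speq}{\Sp^{\mathrm{eq}}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
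\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Coding along spines: imaginaries in all ordered abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the imaginaries of every ordered abelian group $G$. Each of them is weakly coded by finitely many cosets of subgroups of $G$, taken from an explicit list attached to the definable convex subgroups. This was known for groups with finite spines, and we show that infinite spines require cosets of a new kind. We also prove that every type over an algebraically closed set of imaginaries has an invariant global extension, and we characterize the stably embedded elementary subgroups of an arbitrary ordered abelian group.
\end{abstract}
\maketitle

\section{Introduction}

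This paper determines the imaginaries of an arbitrary ordered abelian group. Our starting point is the work of Boissonneau, De Mase, Jahnke and Touchard \cite{BDJT}, who study the definability of a henselian valuation by passing from the field to its value group, and from the value group to its spines. They observe that much of the recent model theory of ordered abelian groups is confined to groups with finite spines, and elimination of imaginaries is one of their examples. We remove this restriction by a similar descent to coloured linear orders. We do not address the question on residue fields of positive characteristic which is left open in \cite{BDJT}.

\subsection{Imaginaries of ordered abelian groups}
An \emph{imaginary} is a class of a $\emptyset$-definable equivalence relation. It is \emph{weakly coded} by a finite tuple $c$ if it is definable over $c$ and $c$ is algebraic over it.

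\begin{question}\label{q:main}
Which imaginaries occur in an ordered abelian group?
\end{question}

The obvious ones are cosets of definable subgroups. For a convex subgroup $C$ of $G$ and $m\geqslant1$, put
\[C^{[m]}=\bigcap\{C'+mG : C'\supsetneq C\text{ a convex subgroup}\},\]
where the empty intersection is $G$.

\begin{definition}
A \emph{basic subgroup} of $G$ is a subgroup of one of the forms
\[C,\qquad C+p^rG,\qquad C^{[p^s]}+p^rG,\]
where $C$ is a convex subgroup definable with parameters, $p$ is a prime and $s\geqslant r\geqslant1$. A \emph{basic coset} is a coset of a basic subgroup.
\end{definition}

Basic subgroups are definable, see \eqref{eq:fund}. The definable convex subgroups are well understood. They correspond to definable cuts in the spines \cite{DF}, and $C$ is definable exactly when the pair $(G/C,C)$ is not strongly co-augmentable \cite[Section 2.2]{BDJT}. We answer Question~\ref{q:main} with no assumption on the group:

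\begin{thmx}\label{thmA}
Let $G$ be an ordered abelian group. Every imaginary of $G$ is weakly coded by a finite tuple of codes of basic cosets. Consequently, $G$ eliminates imaginaries once sorts are added for finite sets of tuples of basic cosets.
\end{thmx}

This is Corollary~\ref{cor:main}. When the spines are finite, the third kind of basic subgroup reduces to the second, and we recover the theorem of Vicar\'ia \cite{Vic} (Remark~\ref{rem:finite}). In general the third kind cannot be omitted (Example~\ref{ex:new}).

\subsection{Reduction to the spine}
Two difficulties appear with infinite spines. Definable convex subgroups move in families, and a definable nested family of cosets may have empty intersection, in which case its missing limit is a new imaginary. We deal with both relative to the spine $\Sp(G)$, recalled in Section~\ref{subsec:language}. The reduction is insensitive to the structure which the spine carries:

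\begin{thmx}\label{thmB}
Let $G$ be an ordered abelian group, expanded by arbitrary relations on $\Sp(G)$. Every imaginary is weakly coded by a finite tuple consisting of codes of basic cosets and of imaginaries of the enriched spine.
\end{thmx}

This is Theorem~\ref{thm:relative}. In the pure group the spine is a coloured linear order, so one more question has to be answered.

\begin{question}
Which imaginaries occur in a coloured linear order?
\end{question}

\begin{thmx}\label{thmC}
Every imaginary of a coloured linear order is interdefinable with a finite tuple of codes of definable initial segments.
\end{thmx}

This is Theorem~\ref{thm:chain}. It follows quickly from a theorem of Simon and may be known to specialists.

\subsection{Invariant and definable types}
The same analysis settles two further questions for all ordered abelian groups.

\begin{thmx}\label{thmD}
Let $E$ be a set of imaginaries of an ordered abelian group. Every type over $\acleq(E)$ has a global extension which is invariant over $\acleq(E)$. In particular, forking and dividing over $E$ coincide, and the Lascar strong type of a tuple over $E$ is determined by its type over the basic cosets which are algebraic over $E$.
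\end{thmx}

\begin{thmx}\label{thmE}
Let $G\preccurlyeq H$ be ordered abelian groups. The following are equivalent:
\begin{enumerate}
\item every type over $G$ realized in $H$ is definable,
\item every $1$-type over $G$ realized in $H$ is definable,
\item the cuts of $G$ and of its spine which are realized in $H$ are definable, and, modulo each prime power, every element of $H$ is approximated by some fraction $a/m$ with $a\in G$ at least as well as by any element of $G$.
\end{enumerate}
\end{thmx}

These are Theorems~\ref{thm:invariant} and~\ref{thm:definable}. The latter makes the last condition precise.

\medskip
Section~\ref{sec:flows} contains two lemmas on invariance which hold in any theory. Theorems~\ref{thmA} and~\ref{thmB} are proved in Section~\ref{sec:oag}, and Theorems~\ref{thmD} and~\ref{thmE} in Section~\ref{sec:types}. Coloured linear orders come last, in Section~\ref{sec:chains}. That section depends only on Section~\ref{sec:flows}, and we use it earlier when needed.

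\subsection{Historical remarks on imaginaries in ordered abelian groups}
The reduction of ordered abelian groups to coloured chains is due to Gurevich and Schmitt, see \cite{Sch,GS}. We use it in the form given by Cluckers and Halupczok \cite{CH}, where the groups $C^{[m]}$ already play a role. Divisible groups are covered by o-minimality, and Cluckers \cite{Clu} proved elimination of imaginaries for Presburger arithmetic. Vicar\'ia \cite{Vic} treated groups of bounded regular rank, that is, with finite spines, and Liccardo \cite{Lic} studied certain lexicographic products. Forking in regular groups was described by Hossain \cite{Hos}. Hils, Liccardo and Touchard \cite{HLT} characterized stable embeddedness within a class of groups which includes the maximal ones with interpretable archimedean valuation.

Much of the interest in the question comes from valued fields. Since the classification of imaginaries in algebraically closed valued fields \cite{HHM}, one aims to describe those of a henselian field through its residue field and its value group, see \cite{HR,RV}. The value group is stably embedded, so its imaginaries are part of any such description.

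The plan of finding a canonical type in a definable set and then coding that type is Hrushovski's \cite{Hru}. It was used in \cite{Vic}, and with invariant types in \cite{HR}. We replace the type by a minimal closed invariant set of types. Lemma~\ref{lem:directed}, which makes this possible, is a variant of the familiar passage to the generic type of a minimal ball.

\subsection{Notation}
Definable means definable with parameters. We identify a definable set with its code when we say that it belongs to a set of imaginaries. A global type is a type over a sufficiently saturated and strongly homogeneous model. Ordered abelian groups are non-trivial, and $|g|=\max\{g,-g\}$. A \emph{linear form} is a map $G^n\to G$ given by integer coefficients. The letter $q$ always denotes a prime power $p^r$ with $r\geqslant1$. Convex subgroups are ordered by inclusion, which is opposite to the convention of \cite{BDJT}. We use freely that $G/C$ is torsion-free for convex $C$, so that
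\begin{equation}\label{eq:cancel}
mg\in C+mnG\iff g\in C+nG\qquad(m,n\geqslant1).
\end{equation}

\section{Directed families and invariance}\label{sec:flows}

In this section $\M$ is a monster model of an arbitrary complete theory and $E=\acleq(E)$ is a small set. A \emph{conjugate} is an image under $\Aut(\M/E)$.

\begin{definition}
An \emph{$E$-flow} is a non-empty closed set of global types, in a fixed small tuple of variables, which is invariant under $\Aut(\M/E)$. It \emph{decides} a definable set $D$ if $D$ belongs to all of its types or to none of them.
\end{definition}

By compactness and Zorn's lemma, every $E$-flow contains a minimal one.

\begin{lemma}\label{lem:directed}
Let $\Pi$ be a minimal $E$-flow. If any two conjugates of a definable set $D$ are nested or disjoint, then $\Pi$ decides $D$.
\end{lemma}

\begin{proof}
Assume that $D$ belongs to some type of $\Pi$. The types of $\Pi$ which contain no conjugate of $D$ form a proper closed invariant subset, which is empty by minimality. So finitely many conjugates $D_1,\dots,D_n$ cover $\Pi$. Choose them with $n$ minimal. They are then pairwise disjoint.

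Every conjugate $D'$ belongs to some type of $\Pi$, so it meets some $D_i$. It meets only one. Otherwise it would contain two of them, and $n$ would not be minimal.

We claim that two conjugates $D',D''$ meet each other if and only if they meet the same $D_i$. If they meet, they are nested, and both meet the $D_i$ met by the smaller one. Conversely, suppose that both meet $D_i$ and that they are disjoint. Then both are contained in $D_i$. Take $\sigma\in\Aut(\M/E)$ with $\sigma D'=D_i$. The conjugate $\sigma D''$ is disjoint from $D_i$, so it meets some $D_j$ with $j\neq i$. Now $\sigma D_i$ contains $D_i$ and $\sigma D''$, so it meets both $D_i$ and $D_j$, a contradiction.

Write $D=\varphi(\M,d)$. By the claim, the formula $\exists x\,(\varphi(x,y)\wedge\varphi(x,y'))$ defines an equivalence relation with $n$ classes on the realizations of $\tp(d/E)$. By compactness, it defines an equivalence relation with finitely many classes on some $E$-definable set containing $d$. The class of $d$ lies in $\acleq(E)=E$, so it contains all realizations of $\tp(d/E)$. Hence $n=1$. Thus $D_1$ belongs to every type of $\Pi$, and by invariance so does $D$.
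\end{proof}

\begin{lemma}\label{lem:segments}
Let $L$ be a linear order interpretable without parameters. Let $\mathcal I$ be a set of definable initial segments of $L$ which is closed under conjugation and under passing to larger definable initial segments. If $\sigma\in\Aut(\M)$ fixes every $E$-definable initial segment of $L$, then $\sigma\mathcal I=\mathcal I$.
\end{lemma}

\begin{proof}
Suppose that $I\in\mathcal I$ and $\sigma I\notin\mathcal I$. No conjugate of $\sigma I$ is in $\mathcal I$, so all of them are contained in $I$. By compactness, $\sigma I$ belongs to an $E$-definable family of initial segments contained in $I$. The union $J$ of this family is $E$-definable, and $\sigma I\subseteq J\subseteq I$. As $\sigma J=J$, the second inclusion gives $J\subseteq\sigma I$. So $\sigma I=J$ and $I=\sigma^{-1}J=J$, a contradiction. The same argument applies to $\sigma^{-1}$.
\end{proof}

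\section{Imaginaries of ordered abelian groups}\label{sec:oag}

\subsection{Review of the language of Cluckers and Halupczok}\label{subsec:language}
Let $G$ be an ordered abelian group. For $a\notin qG$, let $\fs_q(a)$ be the largest convex subgroup $C$ with $a\notin C+qG$. This is Schmitt's fundament $F_q(a)$, and it is uniformly definable. For $a\in qG$ we put $\fs_q(a)=-\infty$, a new point below all convex subgroups. For every convex subgroup $C$,
\begin{equation}\label{eq:fund}
a\in C+qG\iff\fs_q(a)<C,\qquad a\in C^{[q]}\iff\fs_q(a)\leqslant C.
\end{equation}
The sort $\cS_p$ consists of $-\infty$, $\{0\}$ and the values of $\fs_p$. It contains the values of $\fs_{p^r}$ for every $r$. For $a\neq0$, let $\ft_p(a)$ be the union of the subgroups in $\cS_p$ which do not contain $a$, and put $\ft_p(0)=-\infty$. The sort $\cT_p$ consists of $\{0\}$ and the values of $\ft_p$. We write $G_\alpha$ for an element $\alpha\neq-\infty$ of these sorts when we regard it as a subgroup.

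The \emph{spine} $\Sp(G)$ is the collection of all sorts $\cS_p$ and $\cT_p$. It carries the inclusion order, within and between the sorts, and certain unary predicates definable in $G$, whose description we will not need. If $G/C$ is discrete, write $1_C$ for its least positive element. Consider the following predicates on $G$:
\begin{itemize}
\item $\mathsf E_k(x)$, for $k\in\Z\setminus\{0\}$: for some convex $C$, the group $G/C$ is discrete and $x+C=k1_C$;
\item $\mathsf M_{m,k}(x)$, for $0<k<m$: for some convex $C$, the group $G/C$ is discrete and $x+C\equiv k1_C$ modulo $m$;
\item $\mathsf D_{q,s}(x)$, for $q=p^r$ and $s\geqslant r$: $x\notin qG$ and $x\in\fs_q(x)^{[p^s]}+qG$.
\end{itemize}

\begin{fact}[{\cite[Theorem 1.13]{CH}}]\label{fact:CH}
Equip $G$ with $0,+,-,<$, the congruences modulo $m$ for all $m$, the predicates above, the spine, and the maps $\fs_q$ and $\ft_p$. Then every formula is equivalent to one without quantifiers over $G$.
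\end{fact}

In \cite{CH} the value $\{0\}$ is used in place of $-\infty$. The two conventions are related by the atomic formulas $x\in qG$ and $x=0$.

\begin{definition}
A \emph{leading term} is a map $\rho(x)=(v(x),P(x))$ of one of two kinds. It is \emph{of order type} if $v=\ft_p$ and $P$ is $x>0$ or some $\mathsf E_k$. It is \emph{of type $q$} if $v=\fs_q$ and $P$ is some $\mathsf M_{q,k}$ or some $\mathsf D_{q,s}$.
\end{definition}

We add a two-element sort of truth values to the spine, so that leading terms take values there. Until the end of Section~\ref{subsec:reduction}, the spine may be enriched by arbitrary relations.

\begin{lemma}\label{lem:QE}
Every formula in variables $x$ from $G$ and $\xi$ from the spine is equivalent to
\[\chi\bigl(\xi,\rho_1(\ell_1(x)),\dots,\rho_n(\ell_n(x))\bigr),\]
where $\chi$ is a formula of the spine, the $\rho_i$ are leading terms and the $\ell_i$ are linear forms.
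\end{lemma}

\begin{proof}
Assume first that there is no enrichment. By Fact~\ref{fact:CH}, it is enough to treat the atomic formulas of $G$. Equalities and congruences say that certain values of $\ft_p$ or $\fs_q$ are $-\infty$. This leaves $\mathsf M_{m,k}$ for composite $m$. If $\mathsf M_{q,k}(x)$ holds, its witness $C$ is $\fs_q(x)$. Let $q$ range over the maximal prime powers dividing $m$, and fix one of them, $q_0$, which does not divide $k$. Then $\mathsf M_{m,k}(x)$ holds if and only if $\fs_q(x)<\fs_{q_0}(x)$ whenever $q\mid k$, while $\mathsf M_{q,\,k\bmod q}(x)$ holds and $\fs_q(x)=\fs_{q_0}(x)$ whenever $q\nmid k$.

Now allow an enrichment. Formulas of the stated shape are closed under Boolean operations and quantifiers over the spine. For $y$ ranging over $G$ and a tuple $\bar\rho$ of leading terms of linear forms, $\exists y\,\chi(\xi,\bar\rho(x,y))$ is equivalent to $\exists\eta\,(\chi(\xi,\eta)\wedge\exists y\,\bar\rho(x,y)=\eta)$. The last conjunct does not involve the enrichment, so the first case applies to it.
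\end{proof}

In particular, the spine is stably embedded and receives no new structure from $G$. We write $\Speq$ for its imaginaries. If $G$ is a monster model and $E=\acleq(E)$ is small, every $E$-definable set of tuples from the spine has its code in $E\cap\Speq$. Hence
\begin{equation}\label{eq:se}
\tp(c/E\cap\Speq)\vdash\tp(c/E)\quad\text{for every tuple $c$ from the spine.}
\end{equation}

\subsection{Balls and types}

\begin{definition}
An \emph{order ball} is a definable initial segment of $G$. For $q=p^r$, a \emph{$q$-ball} is a coset of $G_\alpha+qG$ or of $G_\alpha^{[p^s]}+qG$, where $\alpha\in\cS_p\setminus\{-\infty\}$ and $s\geqslant r$. A \emph{ball} is an order ball or a $q$-ball for some $q$.
\end{definition}

For $\gamma<\alpha$ and $s\geqslant r$ we have
\begin{equation}\label{eq:chain}
G_\gamma^{[q]}\subseteq G_\alpha+qG\subseteq G_\alpha^{[p^{s+1}]}+qG\subseteq G_\alpha^{[p^s]}+qG\subseteq G_\alpha^{[q]}.
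\end{equation}
So any two $q$-balls are nested or disjoint. Any two order balls are nested.

Each of the maps $v=\fs_q$ and $v=\ft_p$ satisfies $v(-w)=v(w)$ and $v(w+z)\leqslant\max\{v(w),v(z)\}$. For $\fs_q$ this follows from \eqref{eq:fund}. For $\ft_p$ it holds because $\ft_p(w)$ is an increasing function of the convex subgroup generated by $w$.

\begin{lemma}\label{lem:leading}
Let $\rho=(v,P)$ be a leading term.
\begin{enumerate}
\item If $v(z)<v(w)$, then $\rho(w+z)=\rho(w)$.
\item If $\rho$ is of type $q$ and $z\in qG$, then $\rho(w+z)=\rho(w)$.
\item If $\rho$ is of order type, there is $K\geqslant2$ such that $K|z|\leqslant|w|$ implies $\rho(w+z)=\rho(w)$.
\item The fibres of $\rho$ are Boolean combinations of balls, uniformly in the value of $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $v(w+z)=v(w)$, so by symmetry it is enough to show that $P(w)$ implies $P(w+z)$. For the sign, note that $|z|<|w|$. If $\mathsf E_k(w)$ holds with witness $C$, then $C$ is the value of $\fs_p$ at a lift of $1_C$. So $C\in\cS_p$ and $\ft_p(w)=C$. It follows that $z\in C$, which gives $\mathsf E_k(w+z)$. In type $q$, the predicate $P$ depends only on $\fs_q(w)$ and on the class of $w$ modulo $\fs_q(w)+qG$, and $z$ lies in this subgroup by \eqref{eq:fund}.

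(2) If $w\notin qG$, apply (1). Otherwise both sides equal $(-\infty,\mathrm{false})$.

(3) If $2|z|\leqslant|w|$, then $w$ and $w+z$ have the same sign and generate the same convex subgroup. For $\mathsf E_k$ take $K=|k|+2$. Both $|w|$ and $|w+z|$ are at least $(|k|+1)|z|$. So if one of $w$ and $w+z$ satisfies $\mathsf E_k$ with witness $C$, then $z\in C$, and the other satisfies $\mathsf E_k$ as well.

(4) In order type, each fibre is a union of at most three convex sets, which are uniformly definable. In type $q$, the set $\{\fs_q=-\infty\}$ is the ball $qG$, and for $\alpha\neq-\infty$ the set $\{\fs_q=\alpha\}$ is $G_\alpha^{[q]}\setminus(G_\alpha+qG)$. Inside it, $\mathsf M_{q,k}$ defines the empty set or a coset of $G_\alpha+qG$, and $\mathsf D_{q,s}$ defines the trace of $G_\alpha^{[p^s]}+qG$.
\end{proof}

Let $G\preccurlyeq H$ and $x\in H^n$. The \emph{ball type} $\beta(x)$ of $x$ over $G$ is the set of pairs $(\ell,D)$, where $\ell$ is a linear form and $D$ is a ball of $G$, such that $\ell(x)\in D(H)$. Given $\ell$ and a leading term $\rho=(v,P)$, call $a\in G$ \emph{admissible} for $(\ell,\rho)$ if $v(\ell(x)-a)\notin\Sp(G)$.

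\begin{proposition}\label{prop:types}\
\begin{enumerate}
\item The ball type $\beta(x)$ determines which elements are admissible for $(\ell,\rho)$, and it determines $\rho(\ell(x)-a)$ for all other $a\in G$.
\item The element $\rho(\ell(x)-a)$ is the same for all admissible $a$.
\item Let $u(x)$ be the tuple of the elements in \textup{(2)}, indexed by the pairs $(\ell,\rho)$ which have an admissible element. Then $\tp(x/G)$ is determined by $\beta(x)$ and the type of $u(x)$ over $\Sp(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Translates of balls are balls, so (1) follows from Lemma~\ref{lem:leading}(4). For (2), put $y=\ell(x)$ and let $a,a'$ be admissible. If $v(y-a)\neq v(y-a')$, the larger of the two equals $v(a-a')\in\Sp(G)$, which is excluded. So they are equal. They are at least $v(a-a')$, and equality is again excluded. Now Lemma~\ref{lem:leading}(1) applies. Finally, (3) follows from (1), (2) and Lemma~\ref{lem:QE}.
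\end{proof}

\subsection{Definable cuts and definable limits}
We now code the two kinds of limits of balls which will occur. In both proofs, we find a translation which changes membership in a definable set but preserves every leading term in its definition.

\begin{proposition}\label{prop:cuts}
Let $I\neq\emptyset,G$ be a definable initial segment of $G$, and let $C=\{c:I+c=I\}$. There are $m\geqslant1$ and $a\in G$ such that $I$ is defined by $mx\leqslant a$ or by $mx<a$, the inequality being read in $G/C$, and such that $I$ and $a+C$ are interdefinable.
\end{proposition}

\begin{proof}
The set $C$ is a proper definable convex subgroup. For every $z>C$ there is $x\in I$ with $x+z\notin I$. If $G/C$ is discrete, it follows that $I/C$ has a largest element $a+C$, and we take $m=1$.

Assume that $G/C$ is dense. Then for every $\delta>C$ and $n\geqslant1$ there is $z>C$ with $nz<\delta$. Call a pair $(m,a)$ with $m\geqslant1$ a \emph{boundary} if, in $G/C$, we have $mx\leqslant a$ for all $x\in I$ and $mx\geqslant a$ for all $x\notin I$. If $(m,a)$ is a boundary, then $I$ has one of the two stated forms. Moreover $a+C$ is determined by $m$ and $I$, since points of $I$ and of its complement come arbitrarily close in $G/C$. So it is enough to find a boundary.

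If $(m,a)$ is not a boundary, there is $\delta>C$ such that
\begin{equation}\label{eq:far}
|mx-a|\geqslant\delta-mz\quad\text{whenever }x\in I\text{ and }x+z\notin I.
\end{equation}
Indeed, if $mx_0-a>C$ for some $x_0\in I$, take $\delta=mx_0-a$ and use $x+z>x_0$. If $a-mx_1>C$ for some $x_1\notin I$, take $\delta=a-mx_1$ and use $x<x_1$.

By Lemma~\ref{lem:QE}, membership in $I$ depends only on finitely many leading terms $\rho_i(m_ix-a_i)$ with $m_i\neq0$. Suppose that there is no boundary. Apply \eqref{eq:far} to $(m_i,a_i)$, or to $(-m_i,-a_i)$ if $m_i<0$, and let $\delta_i$ be the resulting element. Let $K$ satisfy Lemma~\ref{lem:leading}(3) for all $\rho_i$ of order type. Let $N$ be the product of the $q$ such that some $\rho_i$ is of type $q$. Choose $z\in NG$ with $z>C$ and $(K+1)|m_i|z\leqslant\delta_i$ for all $i$, and then $x\in I$ with $x+z\notin I$. By \eqref{eq:far}, $|m_ix-a_i|\geqslant K|m_iz|$. By Lemma~\ref{lem:leading}(2) and (3), all the leading terms take the same values at $x$ and at $x+z$. This is a contradiction.
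\end{proof}

\begin{proposition}\label{prop:limits}
Let $q=p^r$ and let $J\subseteq\cS_p\setminus\{-\infty\}$ be definable and non-empty. Let $(D_\alpha)_{\alpha\in J}$ be a definable family, increasing in $\alpha$ and without smallest member, in which $D_\alpha$ is a coset of $G_\alpha+qG$. Then there are a power $m\geqslant1$ of $p$ and $a\in G$ such that
\[D_\alpha=\{y: my-a\in G_\alpha+mqG\}\quad\text{for all }\alpha\in J.\]
For this $m$, the set of all such $a$ is a coset of $C^{[mq]}$, where $C=\bigcap_{\alpha\in J}G_\alpha$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:QE}, the relation $y\in D_\alpha$ depends only on $\alpha$ and on finitely many leading terms $\rho_i(m_iy-a_i)$ with $m_i\neq0$. Let $n_i$ be the largest power of $p$ dividing $m_i$. We claim that for some $i$,
\begin{equation}\label{eq:limit}
m_iy-a_i\in G_\alpha+n_iqG\quad\text{for all $\alpha\in J$ and $y\in D_\alpha$.}
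\end{equation}

Suppose not. The set $m_iD_\alpha-a_i$ lies in a single coset of $G_\alpha+n_iqG$. So there is $\gamma\in J$ such that $m_iy-a_i\notin G_\gamma+n_iqG$ for all $i$ and all $y\in D_\gamma$. Choose $\alpha\in J$ with $D_\alpha\subsetneq D_\gamma$. Then $G_\gamma/G_\alpha$ is not $p$-divisible, so there is $z_0\in G_\gamma\setminus(G_\alpha+pG)$. Let $N$ be the product of the prime powers $q'$, prime to $p$, such that some $\rho_i$ is of type $q'$. Put $z=N(q/p)z_0$. By \eqref{eq:cancel}, $z\notin G_\alpha+qG$. Hence $y+z\notin D_\alpha$ for every $y\in D_\alpha$.

The set $D_\alpha$ is unbounded. By Lemma~\ref{lem:leading}(3), we can choose $y\in D_\alpha$ so large that the leading terms of order type take the same values at $y$ and at $y+z$. Let $\rho_i$ be of type $q'$. If $q'$ is prime to $p$, or divides $n_iq/p$, then $m_iz\in q'G$ and Lemma~\ref{lem:leading}(2) applies. Otherwise $n_iq$ divides $q'$. Then $m_iy-a_i\notin G_\gamma+q'G$, whereas $m_iz\in G_\gamma$. So
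\[\fs_{q'}(m_iz)<\gamma\leqslant\fs_{q'}(m_iy-a_i),\]
and Lemma~\ref{lem:leading}(1) applies. Thus all the leading terms agree at $y$ and $y+z$. This contradiction proves the claim.

Take $i$ as in \eqref{eq:limit}, and an integer $k$ with $km_i/n_i\equiv1$ modulo $q$. Put $m=n_i$ and $a=ka_i$. Then $my-a\in G_\alpha+mqG$ for all $y\in D_\alpha$. By \eqref{eq:cancel}, this condition defines a single coset of $G_\alpha+qG$, which must be $D_\alpha$.

The possible $a$ form a coset of $\bigcap_{\alpha\in J}(G_\alpha+mqG)$. As $J$ has no least element, each $G_\alpha$ strictly contains $C$. Conversely, each convex subgroup strictly containing $C$ contains some $G_\alpha$. So this intersection is $C^{[mq]}$.
\end{proof}

\subsection{Reduction to the spine}\label{subsec:reduction}
From now on in this subsection, $G$ is a monster model and $E=\acleq(E)$ is small. Let $B\subseteq E$ consist of the codes of basic cosets in $E$, together with $E\cap\Speq$.

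\begin{lemma}\label{lem:balls}
Let $\mathcal B$ be a set of pairwise intersecting $q$-balls which is invariant under $\Aut(G/E)$. Then $\mathcal B$ is invariant under $\Aut(G/B)$.
\end{lemma}

\begin{proof}
Let $D\in\mathcal B$ be a coset of $K_\alpha$, where $K_\gamma$ denotes either $G_\gamma+qG$ for all $\gamma$, or $G_\gamma^{[p^s]}+qG$ for all $\gamma$ and a fixed $s$. Any two conjugates of $D$ meet. By compactness, $D$ belongs to an $E$-definable family of pairwise intersecting cosets of groups $K_\gamma$. Two cosets of the same group which meet are equal. So we can write this family as $(D_\gamma)_{\gamma\in J}$, where $D_\gamma$ is a coset of $K_\gamma$ and $D_\alpha=D$. By \eqref{eq:chain}, it is increasing in $\gamma$.

We show that the map $\gamma\mapsto D_\gamma$ is definable over $B$. The set $J$ has its code in $E\cap\Speq$. If the family has a smallest member $D_*$, then $D_*\in B$ and $D_\gamma=D_*+K_\gamma$. Otherwise, put
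\[D'_\gamma=D_{\gamma'}+G_\gamma+qG\quad\text{for any $\gamma'<\gamma$ in $J$.}\]
By \eqref{eq:chain}, this is a coset of $G_\gamma+qG$ which does not depend on $\gamma'$, and $D_{\gamma'}\subseteq D'_\gamma\subseteq D_\gamma$. So Proposition~\ref{prop:limits} applies to $(D'_\gamma)_{\gamma\in J}$. It provides a basic coset which is $E$-definable, hence in $B$, and from which the sets $D'_\gamma$ and $D_\gamma=D'_\gamma+K_\gamma$ are defined.

Now let $\sigma\in\Aut(G/B)$. By \eqref{eq:se} there is $\tau\in\Aut(G/E)$ with $\tau\alpha=\sigma\alpha$. Then $\sigma D=D_{\sigma\alpha}=\tau D\in\mathcal B$.
\end{proof}

Let $\Pi$ be a minimal $E$-flow in finitely many variables $x$ from $G$. For a ball $D$ and a linear form $\ell$, any two conjugates of $\ell^{-1}(D)$ are nested or disjoint. By Lemma~\ref{lem:directed}, all types in $\Pi$ have the same ball type $\beta$. Let $S_\beta$ be the closed set of all global types with ball type $\beta$. For $\fp\in S_\beta$, let $u(\fp)$ be the global type in the spine of the tuple $u(x)$ of Proposition~\ref{prop:types}, where $x\models\fp$.

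By that proposition, the map $\fp\mapsto u(\fp)$ is injective on $S_\beta$. It is continuous, because one choice of admissible elements works for all $\fp\in S_\beta$. It commutes with every automorphism which preserves $\beta$, because such an automorphism sends admissible elements to admissible elements. In particular,
\begin{equation}\label{eq:flow}
u(\Pi)\text{ is a minimal $E$-flow, in bijection with $\Pi$.}
\end{equation}

\begin{theorem}\label{thm:relative}
Every minimal $E$-flow in finitely many variables from $G$ is invariant under $\Aut(G/B)$. Consequently, every imaginary is weakly coded by a finite tuple of codes of basic cosets and elements of $\Speq$.
\end{theorem}

\begin{proof}
Let $\Pi$ and $\beta$ be as above, and let $\sigma\in\Aut(G/B)$. We first check that $\sigma$ preserves $\beta$. Fix a linear form $\ell$. For each $q$, the set of $q$-balls $D$ with $(\ell,D)\in\beta$ is preserved by Lemma~\ref{lem:balls}. By Proposition~\ref{prop:cuts}, $\sigma$ fixes every $E$-definable initial segment of $G$. So the set of order balls $D$ with $(\ell,D)\in\beta$ is preserved by Lemma~\ref{lem:segments}.

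Let $\fp\in\Pi$. Then $\sigma\fp\in S_\beta$ and $u(\sigma\fp)=\sigma u(\fp)$. Consider a formula $\chi(u,\sigma c)$ in $\sigma u(\fp)$, with $c$ in the spine. By \eqref{eq:se} there is $\tau\in\Aut(G/E)$ with $\tau c=\sigma c$, so the formula belongs to $\tau u(\fp)\in u(\Pi)$. As $u(\Pi)$ is closed, $u(\sigma\fp)\in u(\Pi)$. By injectivity, $\sigma\fp\in\Pi$.

For the second statement, let $e$ be an imaginary and $E=\acleq(e)$. The sorts of the spine are quotients of $G$, up to finitely many $\emptyset$-definable points. So $e=f(b)$ for a $\emptyset$-definable map $f$ and a finite tuple $b$ from $G$. Choose a minimal $E$-flow $\Pi$ among the types containing $f(x)=e$, and let $\fp\in\Pi$. For $\sigma\in\Aut(G/B)$, the type $\sigma\fp$ lies in $\Pi$, so it contains both $f(x)=e$ and $f(x)=\sigma e$. Hence $\sigma e=e$. Thus $e\in\dcleq(B)$, and $B\subseteq\acleq(e)$.
\end{proof}

\subsection{Imaginaries of the pure group}
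We now drop the enrichment. Given finitely many sorts $\cS_p$ and $\cT_p$, let $\Lambda$ be their union, viewed as a set of convex subgroups together with $-\infty$. Order it by inclusion, and colour it by the sorts and by their unary predicates. A formula of the spine involves only finitely many sorts, so it is a formula of such a coloured linear order $\Lambda$.

\begin{corollary}\label{cor:main}
Every imaginary $e$ of an ordered abelian group is weakly coded by a finite tuple of codes of basic cosets. It is interdefinable with a finite set of such tuples.
\end{corollary}

\begin{proof}
An element of $\Speq$ is an imaginary of some $\Lambda$. By Theorem~\ref{thm:chain}, it is interdefinable with a tuple of definable initial segments $I$ of $\Lambda$. We may discard those contained in $\{-\infty\}$, which are $\emptyset$-definable. For the others, put $C=\bigcup_{\alpha\in I\setminus\{-\infty\}}G_\alpha$. Then $I$ is $\{\alpha:\alpha\leqslant C\}$ or $\{\alpha:\alpha<C\}$. So $I$ is interdefinable with $C$, which is a basic coset. The first statement now follows from Theorem~\ref{thm:relative}. If $c$ weakly codes $e$, then $e$ is interdefinable with the finite set of conjugates of $c$ over $e$.
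\end{proof}

\begin{remark}\label{rem:finite}
Suppose that $\cS_p$ is finite. Let $C^+$ be its least element strictly containing $C$, or $G$ if there is none. By \eqref{eq:fund}, $C^{[p^s]}=C^++p^sG$ for all $s$. So for groups with finite spines only cosets of subgroups $C$ and $C+p^rG$ are needed, as in \cite{Vic}.
\end{remark}

With infinite spines, these cosets are not enough.

\begin{example}\label{ex:new}
Fix a prime $p$, and order
\[G=\Bigl\{x\in\prod_\omega\Z : p\mid x_i\text{ for all but finitely many }i\Bigr\}\]
lexicographically. Its non-zero convex subgroups are the $G_i=\{x:x_j=0\text{ for }j<i\}$. Hence $K=\{0\}^{[p]}$ is $\prod_\omega p\Z$. Let $e$ be the code of $(1,0,0,\dots)+K$. We claim that $e$ is not weakly coded by cosets of subgroups $C+nG$, with $C$ convex and $n\geqslant0$.

The group $G_1$ acts on $G$ by the automorphisms $x\mapsto x+x_0g$, for $g\in G_1$. The stabilizer of $e$ is $K_1=K\cap G_1$. The stabilizer $S$ of a coset $b+C+nG$ is $\{g\in G_1:b_0g\in C+nG\}$. By \eqref{eq:cancel}, it has the form $G_1\cap(C+n'G)$ with $n'\geqslant0$. If the coset is algebraic over $e$, then $S\cap K_1$ has finite index in $K_1$. Now $K_1\cap lG$ has infinite index in $K_1$ for every prime $l$, including $l=p$. So $C\neq\{0\}$ or $n'=1$, and in both cases $S$ contains some $G_i$. A finite tuple of such cosets is therefore fixed by some $G_i$ with $i\geqslant1$. But $G_i\not\subseteq K$, so $e$ is not definable over this tuple.
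\end{example}

\section{Types over ordered abelian groups}\label{sec:types}

The groups in this section carry no additional structure.

\subsection{Invariant types}

\begin{theorem}\label{thm:invariant}
Let $E$ be a small set of imaginaries of an ordered abelian group.
\begin{enumerate}
\item Every type over $\acleq(E)$ has a global $\acleq(E)$-invariant extension.
\item A formula forks over $E$ if and only if it divides over $E$.
\item Two tuples have the same Lascar strong type over $E$ if and only if they have the same type over the codes of basic cosets in $\acleq(E)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $E'=\acleq(E)$. For (1), by compactness and by lifting imaginaries, it is enough to consider finitely many variables from the group. The global extensions of the given type form an $E'$-flow. Let $\Pi$ be a minimal $E'$-flow inside it. By \eqref{eq:flow}, $u(\Pi)$ is a minimal $E'$-flow in the spine. By Fact~\ref{fact:Simon}, every formula of the spine is a Boolean combination of formulas without parameters and of formulas placing one variable in a definable initial segment of some $\Lambda$. All of these are decided, by Lemma~\ref{lem:directed}. So $u(\Pi)$ is a single type, and hence so is $\Pi$.

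By (1), every type over $E$ has a global extension which does not fork over $E$. Ordered abelian groups are NIP \cite{GS}, and in an NIP theory forking equals dividing over any set with this property \cite{CK}. This gives (2).

For (3), Corollary~\ref{cor:main} shows that $E'$ is the definable closure of the codes of basic cosets which it contains. Suppose that $b$ and $b'$ have the same type over $E'$. Take an $E'$-invariant global extension of this type, and a Morley sequence $c_1,c_2,\dots$ of it over $E'bb'$. Both $b,c_1,c_2,\dots$ and $b',c_1,c_2,\dots$ are indiscernible over $E$. So $b$ and $b'$ have the same Lascar strong type over $E$. The converse holds in every theory.
\end{proof}

\subsection{Definable types}

\begin{theorem}\label{thm:definable}
Let $G\preccurlyeq H$. The following are equivalent:
\begin{enumerate}
\item $\tp(x/G)$ is definable for every finite tuple $x$ from $H$,
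\item $\tp(y/G)$ is definable for every $y\in H$,
\item the following three conditions hold.
\begin{enumerate}
\item For every $y\in H$, the set $\{a\in G:a<y\}$ is definable in $G$.
\item For every $u$ in a sort $\cS_p$ or $\cT_p$ of $H$, the elements below $u$ in any such sort of $G$ form a set definable in $G$.
\item For every $y\in H$ and $q=p^r$, there are a power $m\geqslant1$ of $p$ and $a\in G$ such that $\fs_{mq}(my-a)\leqslant\fs_q(y-b)$ for all $b\in G$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is trivial. Assume (2). Then (a) is clear, and (b) holds because $u$ is definable over an element of $H$. For (c), put $J=\{\fs_q(y-b):b\in G\}$. If $J$ has a least element, take $m=1$. Otherwise each $\fs_q(y-b)$ equals $\fs_q(b'-b)$ for a better approximation $b'$, so $J\subseteq\Sp(G)$. The sets $D_\alpha=\{b\in G:\fs_q(y-b)<\alpha\}$, for $\alpha\in J$, form a definable family as in Proposition~\ref{prop:limits}. Let $m$ and $a$ be given by that proposition. For $b\in D_\alpha$, both $mb-a$ and $m(y-b)$ have $\fs_{mq}$-value less than $\alpha$. Hence $\fs_{mq}(my-a)<\alpha$ for all $\alpha\in J$, as required.

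Assume (3). We use the following observation, for a linear order $L$ interpreted in $G$ and $y\in L(H)$. Suppose that $I_0=\{a\in L(G):a<y\}$ is definable, and let $I$ be a definable initial segment. If $I\supsetneq I_0$ then $y\in I(H)$, and if $I\subsetneq I_0$ then $y\notin I(H)$. So, in any definable family of initial segments, those which contain $y$ form a definable subfamily. By (b) and Fact~\ref{fact:Simon}, every finite tuple from $\Sp(H)$ therefore has a definable type over $G$, as far as formulas of the spine are concerned.

Next we show that, for $y\in H$ and any definable family of balls, those which contain $y$ form a definable subfamily. For order balls, use (a) and the observation. Consider the $q$-balls $b+K_\alpha$, with $K_\alpha$ as in the proof of Lemma~\ref{lem:balls}.

Suppose first that $\fs_q(y-b)$ attains a minimum $u$, at $b=a$. For $\alpha>u$, we have $y\in b+K_\alpha$ if and only if $a-b\in K_\alpha$. For $\alpha<u$, no ball $b+K_\alpha$ contains $y$, and for $\alpha=u$ at most one does. By (b), this describes a definable subfamily.

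Suppose now that there is no minimum, and take $m$ and $a$ as in (c). The inequality in (c) is then strict. So \eqref{eq:cancel} gives
\[\fs_q(y-b)=\fs_{mq}(my-mb)=\fs_{mq}(a-mb),\]
which is a definable function of $b\in G$. Moreover, $y\in b+K_\alpha$ if and only if there is $b'\in G$ with $\fs_q(y-b')<\alpha$ and $b'-b\in K_\alpha$. Again the subfamily is definable.

Finally, let $x$ be a finite tuple from $H$, and fix $\ell$ and $\rho$. By what we have shown and Lemma~\ref{lem:leading}(4), the elements $a\in G$ which are not admissible form a definable set, on which $a\mapsto\rho(\ell(x)-a)$ is a definable map to $\Sp(G)$. On the admissible elements this map is constant, by Proposition~\ref{prop:types}(2), and its value is a coordinate of $u(x)$. Finite subtuples of $u(x)$ have definable types in the spine. By Lemma~\ref{lem:QE}, $\tp(x/G)$ is definable.
\end{proof}

\section{Imaginaries of coloured linear orders}\label{sec:chains}

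A coloured linear order is a linear order with any number of unary predicates. A binary relation $R$ on it is \emph{monotone} if $R(u,w)$, $u'\leqslant u$ and $w\leqslant w'$ imply $R(u',w')$.

\begin{fact}[{\cite[Proposition 4.1]{Sim}}]\label{fact:Simon}
In a coloured linear order, every formula is equivalent to a Boolean combination of formulas in one variable and of formulas defining monotone relations between two of its variables.
\end{fact}

Substituting a parameter for one variable of a monotone relation gives an initial segment or the complement of one. So every formula with parameters is a Boolean combination of formulas without parameters and of formulas $u_i\in I$, where $I$ is a definable initial segment.

\begin{theorem}\label{thm:chain}
Every imaginary $e$ of a coloured linear order $\Lambda$ is interdefinable with a finite tuple of codes of definable initial segments.
\end{theorem}

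\begin{proof}
We may assume that $\Lambda$ is a monster model. Put $E=\acleq(e)$, and write $e=f(b)$ with $f$ a $\emptyset$-definable map and $b$ a finite tuple from $\Lambda$. Let $\Pi$ be a minimal $E$-flow among the types containing $f(u)=e$. By Lemma~\ref{lem:directed}, it decides all formulas without parameters and all formulas $u_i\in I$. By Fact~\ref{fact:Simon}, it consists of a single type $\fp$.

Let $\sigma$ be an automorphism fixing every $E$-definable initial segment. By Lemma~\ref{lem:segments}, $\sigma$ preserves the set of initial segments $I$ such that $\fp$ contains $u_i\in I$, for each $i$. By Fact~\ref{fact:Simon} again, $\sigma\fp=\fp$, and so $\sigma e=e$. Hence $e$ is definable over finitely many initial segments which are algebraic over $e$. The conjugates over $e$ of any one of them form a finite chain under inclusion, so there is only one. These segments are therefore definable over $e$.
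\end{proof}

\end{document}
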